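\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Field-induced Locking of the Rows in a Two-dimensional Array of Short Josephson Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
PACS number(s) 74.50.+r, 74.81.Fa, 05.45.Xt
\end{center}

\begin{abstract}
We determine the phase shifts that a constant magnetic field selects between the rows of an unloaded Josephson array with self-inductance. At large bias we prove that two rows lock exactly in phase from almost every initial condition, but that three or more rows cannot lock in phase. They support stable waves instead, with shifts tending to $\pi/2$ if the number $n$ of rows is odd, and alternately to $\arcsin(1-2/n)$ and $\pi/2$ if it is even. When $n$ is odd or a power of two there is no other stable locked state. Mutual inductance can restore in-phase locking.
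\end{abstract}

\section{Introduction}

Two-dimensional arrays of Josephson junctions are of interest as tunable sources of millimeter waves \cite{benz}. The rows of such an array are in series, so their ac voltages add fully only if the rows oscillate in phase. With no external load and no magnetic field nothing enforces this: the phase of each row can be shifted freely, and the in-phase state is only neutrally stable \cite{wbb}.

Filatrella and Wiesenfeld \cite{fw} found that a constant field removes this freedom. They treated two rows at large bias by harmonic balance, with one row driving the other, and concluded that a definite phase shift is selected. However, their calculated shift depends on the parameters while their simulations always gave zero, and they did not analyze stability. Basler, Krech and Platov \cite{bkp} then studied two cells of a {\em hybrid} array, which has no junctions in its transverse branches, and obtained stable anti-phase locking at small inductance. This work was extended to shunted transverse branches \cite{bkp2} and, by simulation, to larger hybrid arrays \cite{kp}. Stable locking of unloaded arrays in a field has also been found by numerical Floquet analysis \cite{ts}. On the analytic side, Barahona and Watanabe \cite{bw} developed a high-frequency expansion for arrays of any size without inductance. The row phases are undetermined at the order they computed, and they left the locking between rows unexplained. We know of no derivation of the stable phase shifts in the model of Ref.~\cite{fw}, even for two rows.

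In this paper we give one, for any number of rows and columns, any inductance and any non-integer number of flux quanta per cell, provided the bias is large enough. We first reduce the circuit equations to equations for the row phases, with a controlled error. Next we treat two rows and prove that the shift is exactly zero. We then turn to more rows and find that {\em the two-row array is exceptional}. The strongest interaction between rows is even in their phase difference. It cancels for two rows, but in every larger array it forces some neighboring rows a quarter period apart. We find stable locked states and their Floquet exponents for every number of rows, and show that the list is complete when that number is odd or a power of two. Finally, we show that mutual inductance changes the outcome qualitatively.

\section{The model}

The array has $n\ge2$ rows, each with $N\ge2$ vertical junctions. The vertical phases are $V_{l,j}$ ($l\le N$, $j\le n$) and the horizontal phases are $H_{l,j}$ ($l\le N-1$, $j\le n+1$). The junctions are identical and have no capacitance. Let $\gamma$ be the normalized bias current, $\beta_l=1/\kappa$ the SQUID parameter, and $f=2\pi\Phi^e/\Phi_0$ the applied flux per cell. The equations of Ref.~\cite{fw}, where $f=\beta_l\eta$ and $n=M-1$, can be written
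\begin{align}
F_{l,j}&=V_{l+1,j}-V_{l,j}+H_{l,j}-H_{l,j+1}-f,\nonumber\\
\dot V_{l,j}&=\gamma-\sin V_{l,j}+\kappa(F_{l,j}-F_{l-1,j}),\label{model}\\
\dot H_{l,j}&=-\sin H_{l,j}+\kappa(F_{l,j-1}-F_{l,j}),\nonumber
\end{align}
with $F=0$ outside the array. We assume $f\notin2\pi\mathbb Z$.

It is convenient to use mesh notation \cite{bw}. Put $\phi=(V,H)$ and $F=C\phi-f$, where
\[
C=(D\otimes1,\ 1\otimes E),\qquad (Dv)_l=v_{l+1}-v_l,\qquad (Ev)_j=v_j-v_{j+1}.
\]
For $\theta\in\mathbb R^n$, let $J\theta$ equal $\theta_j$ on the vertical junctions of row $j$ and zero on the horizontal junctions, so that $CJ=0$. Then
\begin{equation}
\dot\phi=\gamma J\mathbf 1-\sin\phi-C^TYF,\label{mesh}
\end{equation}
where $\mathbf 1=(1,\dots,1)$ and functions of vectors act componentwise. The inverse inductance matrix $Y$ is $\kappa$ times the identity, except in Section~6. The general reduction below holds for any symmetric positive definite $Y$. We write
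\[
L=C^TYC,\qquad K=L+Q,
\]
where $Q$ projects on the horizontal junctions.

We identify configurations that have the same $F$ and the same phases modulo $2\pi$. A {\em locked state} is a periodic orbit on which, in one period, every vertical phase gains $2\pi$ and every horizontal phase returns to its value. It is {\em stable} if all its nontrivial Floquet exponents have negative real part, and {\em unstable} if one has positive real part. ``Large bias'' means that $\gamma$ exceeds a threshold depending on $N$, $n$, $Y$ and $f$. The constants in our error terms may depend on the same quantities.

We use the following form of the persistence theorem for normally hyperbolic manifolds \cite{fen,hps}. Suppose a smooth diffeomorphism has a compact manifold of fixed points with no normal eigenvalue of modulus one. Then every $C^2$-close diffeomorphism has a unique nearby invariant $C^2$ manifold, with the same numbers of stable and unstable normal directions. Any forward orbit that remains in a fixed small neighborhood lies on its stable manifold, and approaches one of its orbits exponentially.

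\section{Equations for the row phases}

We begin with the phase variable that rotates uniformly for an isolated junction \cite{ws}. Put
\[
\omega=\sqrt{\gamma^2-1},\qquad \epsilon=1/\omega,\qquad r=\gamma-\omega=\epsilon/2+O(\epsilon^3),
\]
and on each vertical junction let $V=\vartheta+\rho(\vartheta)$, with
\[
\rho(\vartheta)=2\sum_{k\ge1}\frac{r^k}{k}\sin k(\vartheta+\pi/2)=2r\cos\vartheta-r^2\sin2\vartheta+\cdots .
\]
Then $dV/d\vartheta=\omega/(\gamma+\sin\vartheta)=(\gamma-\sin V)/\omega$. In the variables $u=(\vartheta,H)$, Eq.~(\ref{mesh}) is exactly
\begin{equation}
\dot u=\omega J\mathbf1-Q\sin u+ZI,\qquad I=-C^TY(Cu+C\rho-f).\label{exact}
\end{equation}
Here $Z=\sqrt{1+\epsilon^2}+\epsilon\sin\vartheta$ on the vertical junctions, while $Z=1$ and $\rho=0$ on the horizontal ones.

The first step is to locate the long-time motion. The vertical components of $C^Tv$ vanish only if $v=0$, so $CC^T$ is positive definite. Since $\dot F=-C\sin\phi-CC^TYF$, every solution enters a compact set that does not depend on $\gamma$. On this set
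\[
\dot u=\omega J\mathbf1-\nabla U+O(\epsilon),\qquad
U=\tfrac12(Cu-f)^TY(Cu-f)+\sum(1-\cos H),
\]
and the derivatives of the remainder are also $O(\epsilon)$. The function $U$ is unchanged by $u\to u+J\theta$.

The vertical components of $\nabla U=0$ give $Cu=f$, and the horizontal ones then give $\sin H=0$. Thus the critical set consists of finitely many $n$-tori, one for each choice of the values $H_{l,j}\in\{0,\pi\}$. The same argument shows that the Hessian $L+Q\,{\rm diag}(\cos u)$ has the range of $J$ as its kernel. For $H=0$ the Hessian is $K\ge0$. If some $H_{l,j}=\pi$ it has a negative direction, namely any $v\in\ker C$ whose only nonzero horizontal component is on that junction.

Choose a time $1+O(\epsilon)$ that is a multiple of $2\pi/\omega$. In the frame $u-\omega tJ\mathbf1$ we see that the flow over this time is $C^2$-close to the time-one map of $\dot u=-\nabla U$. Hence all the tori persist, and by uniqueness they are invariant under the flow. The one near $H=0$, which we call $\mathcal T$, is attracting. The others have unstable normal directions.

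Moreover, $\dot U=-|\nabla U|^2+O(\epsilon)|\nabla U|$. Fix small distances $d\ll d'$. For small $\epsilon$, $U$ decreases at a definite rate outside the $d$-neighborhood of the critical tori. An excursion from this neighborhood to distance $d'$ lowers $U$ by an amount bounded below independently of $d$, whereas inside the neighborhood $U$ is within $O(d^2)$ of a critical value. Each such excursion therefore ends at a lower critical value, and there can be only finitely many. So every solution finally stays near one torus and lies on its stable manifold. It follows that almost every solution approaches an orbit on $\mathcal T$, and that every periodic orbit outside $\mathcal T$ is unstable.

The second step is to calculate the flow on $\mathcal T$, by expanding the torus and its flow together as in Ref.~\cite{gnr}. Let $u^0$ be the configuration $\vartheta_{l,j}=lf$, $H=0$. We seek
\[
u=u^0+J\theta+X(\theta),\qquad \dot\theta=\omega\mathbf1+g(\theta).
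\]
Harmonics and averages $\langle\cdot\rangle$ will refer to the common rotation of all the $\theta_j$, which is generated by $\partial=\sum_j\partial/\partial\theta_j$. We require $g=\langle g\rangle$ and $J^T\langle X\rangle=0$. Equation~(\ref{exact}) becomes
\begin{equation}
\omega\partial X+X'g+Jg=-KX+\mathcal R,\label{inv}
\end{equation}
where $X'$ is the Jacobian matrix and
\[
\mathcal R=-L\rho+(Z-1)I+Q(X-\sin X),\qquad I=-L(X+\rho).
\]

This equation has a formal solution in powers of $\epsilon$, with trigonometric polynomials as coefficients. Indeed, its oscillating part gives $X-\langle X\rangle$ in terms of lower orders, on inverting $\omega\partial$. Its average gives $K\langle X\rangle+Jg$ in terms of lower orders, and this fixes both unknowns because $K$ is symmetric and its kernel is the range of $J$. Since $\mathcal R=-\epsilon L\cos\vartheta+O(\epsilon^2)$, both $X$ and $g$ are $O(\epsilon^2)$. At that order the oscillating part $\tilde X=X-\langle X\rangle$ is a pure first harmonic.

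Define $z_{l,j}=\exp i(lf+\theta_j+\langle X\rangle_{l,j})$ on the vertical junctions and $z=0$ on the horizontal ones, so that $Lz=Kz$. The first harmonic of $\rho$ is $2r\,{\rm Re}\,z+O(\epsilon^4)$, because the product of $\tilde X$ and $r\,{\rm Im}\,z$ has only even harmonics at order $\epsilon^3$. Likewise $(Z-1)I$ has only even harmonics at order $\epsilon^2$. If ${\rm Re}\,\xi$ is the first harmonic of $X$, Eq.~(\ref{inv}) therefore gives $(i\omega+K)\xi=-\epsilon Kz+O(\epsilon^3)$, or
\[
\xi=i\epsilon^2Kz-\epsilon^3K^2z+O(\epsilon^4).
\]
On the vertical junctions, the first harmonic of $I$ is then the real part of
\[
-2rKz-i\epsilon^2K^2z+\epsilon^3K^3z+O(\epsilon^4).
\]

Now sum Eq.~(\ref{inv}) over row $j$ and average. Since $J^TI=0$,
\[
Ng_j=\epsilon\sum_l\langle I_{l,j}\sin\vartheta_{l,j}\rangle .
\]
Here $\sin\vartheta={\rm Im}\,z+\tilde X\,{\rm Re}\,z+O(\epsilon^4)$. The average of $I\tilde X\,{\rm Re}\,z$ is $O(\epsilon^4)$, since its leading term is a product of three first harmonics. Thus
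\begin{equation}
g_j=\frac{\epsilon}{2N}\sum_l{\rm Im}\left[\bar z_{l,j}\left(2rKz+i\epsilon^2K^2z-\epsilon^3K^3z\right)_{l,j}\right]+O(\epsilon^5).\label{g}
\end{equation}

The third step is to show that this formal result describes the true flow. Truncate $X$ and $g$ after order $\epsilon^5$, so that Eq.~(\ref{inv}) holds with an error $O(\epsilon^5)$. Near $\mathcal T$ write $u=u^0+J\theta+X(\theta)+y$ with $J^Ty=0$. Then
\[
\dot\theta=\omega\mathbf1+g(\theta)+A(\theta,y),\qquad \dot y=-Ky+B(\theta,y).
\]
The functions $A$, $B$ and their $\theta$-derivatives are $O(\epsilon^5+\epsilon|y|+|y|^3)$, and their $y$-derivatives are $O(\epsilon+|y|^2)$. The torus $\mathcal T$ is a graph $y(\theta)$ whose $C^1$ norm tends to zero with $\epsilon$. Along its orbits
\[
y(\theta(0))=\int_{-\infty}^0e^{Kt}B\big(\theta(t),y(\theta(t))\big)\,dt ,
\]
and $K$ is positive definite on the space $J^Ty=0$. The large term $\omega\mathbf1$ is constant, so $\partial\theta(t)/\partial\theta(0)$ grows at an exponential rate that tends to zero with $\epsilon$. The integral and its derivative give $\|y\|_{C^1}\le O(\epsilon^5)+o(1)\|y\|_{C^1}$. Hence $\|y\|_{C^1}=O(\epsilon^5)$, and Eq.~(\ref{g}) holds on $\mathcal T$ with its error measured in $C^1$. All error terms in the reduced equations below are meant in this sense.

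We now take $Y=\kappa$. Put $\Lambda=D^TD$, and let $T_k$ be the $k\times k$ tridiagonal matrix with entries $-1,2,-1$, so that $EE^T=T_n$. The blocks of $K$ are
\[
K_{VV}=\kappa\Lambda\otimes1,\qquad K_{VH}=K_{HV}^T=\kappa D^T\otimes E,\qquad K_{HH}=1+\kappa\,1\otimes E^TE .
\]
Multiplying them gives
\begin{align*}
(K^2)_{VV}&=\kappa^2(\Lambda^2\otimes1+\Lambda\otimes T_n),\\
(K^3)_{VV}&=\kappa^3(\Lambda^3\otimes1+2\Lambda^2\otimes T_n+\Lambda\otimes T_n^2)+\kappa^2\Lambda\otimes T_n .
\end{align*}
The first term in Eq.~(\ref{g}) vanishes identically, since $K_{VV}$ is real, symmetric and does not connect different rows. In the other two we may set $z_{l,j}=a_le^{i\theta_j}$ with $a_l=e^{ilf}$. The row averages that appear are
\[
c_1=\frac{a^*\Lambda a}{N}=\frac{(N-1)s}{N},\qquad
c_2=\frac{a^*\Lambda^2a}{N}=\frac{(N-2)s^2+2s}{N},
\]
where $s=4\sin^2(f/2)$. The off-diagonal entries of $T_n^2$ are $-4$ for nearest neighbors and $1$ for next-nearest neighbors. We obtain
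\begin{multline}
\dot\theta_j=\Omega+\mu\sum_\pm\Big[-\cos(\theta_{j\pm1}-\theta_j)+\epsilon b\sin(\theta_{j\pm1}-\theta_j)\\
-\epsilon\kappa\sin(\theta_{j\pm2}-\theta_j)\Big]+O(\epsilon^5),\label{rows}
\end{multline}
where $\Omega=\omega+O(\epsilon^3)$ is the same for all rows, terms referring to absent rows are omitted, and
\begin{equation}
\mu=\tfrac12\kappa^2c_1\epsilon^3,\qquad b=1+\kappa\,(4+2c_2/c_1).\label{mub}
\end{equation}
The cosine term alone is the conservative phase chain of Rosenau and Pikovsky \cite{rp}. Stability is decided by the two smaller terms.

Finally, let $\psi_j=\theta_{j+1}-\theta_j$ for $j=1,\dots,m$, where $m=n-1$. Define $(Sv)_j=v_{j+1}-v_{j-1}$ with $v_0=v_n=0$, and $(Rv)_j=v_j+v_{j+1}$ for $j<m$. Integrating Eq.~(\ref{rows}) over one turn of $\theta_1$ gives the return map $\psi\to\psi+2\pi\epsilon\mu\,G(\psi)$, where
\begin{equation}
G(\psi)=-S\cos\psi-\epsilon T_m\left[b\sin\psi-\kappa R^T\sin R\psi\right]+O(\epsilon^2).\label{G}
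\end{equation}
In summary, at large bias:
\begin{itemize}
\item[1)] Almost every solution approaches an orbit on the torus $\mathcal T$, where $V_{l,j}=lf+\theta_j+O(\epsilon)$ and $H=O(\epsilon^2)$. Locked states outside $\mathcal T$ are unstable.
\item[2)] The locked states on $\mathcal T$ are the zeros of $G$. Their Floquet exponents along $\mathcal T$ are $\mu[\lambda+O(\epsilon^4)]$, where $\lambda$ runs over the eigenvalues of $G'$.
\end{itemize}

\section{Coupling between two rows}

For $n=2$ the cosine term acts equally on both rows and drops out of their phase difference. This cancellation is lost if one row is made to drive the other. What remains is
\[
G(\psi)=-2\epsilon b\sin\psi+O(\epsilon^2).
\]
The return map is thus an increasing circle map with exactly two fixed points, a stable one near $0$ and an unstable one near $\pi$. All its other orbits tend to the stable one. The stable manifold of the unstable locked state has measure zero, so almost every solution of Eq.~(\ref{model}) tends to the stable state.

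To see that the shift is exactly zero, note that Eq.~(\ref{model}) is invariant under the reflection
\begin{equation}
V_{l,j}\to V_{l,n+1-j},\qquad H_{l,j}\to-H_{l,n+2-j}.\label{refl}
\end{equation}
The stable locked state is unique, so the reflection maps it to itself up to a time shift. Two reflections give the identity, so the shift is zero or half a period. The latter is impossible because $\psi$ is small. Therefore $V_{l,1}(t)=V_{l,2}(t)$ modulo $2\pi$, and the middle horizontal junctions are at rest. The locking rate, to leading order $2\mu\epsilon b$, is
\begin{equation}
\Gamma=\frac{4(N-1)\sin^2(f/2)}{N\beta_l^2\gamma^4}
\left[1+\frac{4N+8(N-2)\sin^2(f/2)}{(N-1)\beta_l}\right]\left[1+O(\gamma^{-1})\right].\label{rate}
\end{equation}

The in-phase state is also stable at {\em any} fixed $\gamma>1$ if the inductance is large. To show this, let $\kappa\to0$ in Eq.~(\ref{exact}) and put $F^0=D(\vartheta+\rho)-f$. On a bounded range of $D\vartheta$, the attracting manifold $H=0$ persists as a graph $H=\kappa h(\vartheta)+O(\kappa^2)$. Here $(\omega\partial+1)h=-E^TF^0$, and $\partial$ now rotates all the $\vartheta_{l,j}$. On this graph
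\[
\dot\vartheta=\omega-\kappa ZD^TF^0-\kappa^2ZD^TEh+O(\kappa^3).
\]
We average over the common rotation to second order \cite{svm}. The term of order $\kappa$ acts on each row separately and in the same way. Its average is
\[
-\frac\kappa\omega D^T\left[\gamma(D\vartheta-f)-r\sin D\vartheta\right].
\]
This has zero sum over each row. Because $r<1<\gamma$, it drives $D\vartheta$ exponentially to the unique root $f_*$ of $\gamma(f_*-f)=r\sin f_*$, and $f_*\notin2\pi\mathbb Z$. The persistence theorem, applied on the time scale $1/\kappa$, gives an attracting torus within $O(\kappa)$ of $D\vartheta=f_*$.

The row phases on this torus move relative to $\omega t$ at order $\kappa^2$. The single-row term contributes the same constant to each row, so only $h$ matters. With $z_{l,j}=e^{i(lf_*+\theta_j)}$, the first harmonic of $-D^TEh$ is the real part of $2r(\Lambda\otimes T_n)z/(1+i\omega)$. Multiplying by $Z$ and averaging over time and over the row, we find for any $n$
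\begin{equation}
\dot\theta_j={\rm const}+\frac{\kappa^2r\,c_1(f_*)}{\omega\gamma}\sum_\pm\sin(\theta_{j\pm1}-\theta_j-\alpha)+O(\kappa^3),\qquad\cos\alpha=\frac1\gamma .\label{sak}
\end{equation}
This is a chain with Sakaguchi--Kuramoto coupling \cite{sk}, with $\alpha=\arctan\omega$. For two rows it again gives $\dot\psi\propto-\sin\psi$ to leading order, and the reflection argument applies as before. To summarize:
\begin{itemize}
\item[1)] At large bias and any inductance, two rows lock exactly in phase from almost every initial condition, at the rate (\ref{rate}).
\item[2)] At any $\gamma>1$ and sufficiently large inductance, the exactly in-phase state exists and is stable, with rate $2\kappa^2rc_1(f_*)/(\omega\gamma^2)+O(\kappa^3)$.
\end{itemize}

\section{Coupling between many rows}

We return to large bias and take $n\ge3$. The odd-numbered components of $G=0$ give, one after another,
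\begin{equation}
\cos\psi_j=O(\epsilon)\qquad\mbox{for every even }j\le m.\label{noinphase}
\end{equation}
Thus no locked state on $\mathcal T$ is even approximately in phase. The reason is that the cosine term lowers the frequency of an inner row twice as much as that of an outer row, and the sine terms are too weak to compensate. We now construct the stable states, and afterwards ask whether there are others.

Consider the pattern
\begin{equation}
\psi_j=\begin{cases}\chi,&j\mbox{ odd},\\ \pi/2,&j\mbox{ even},\end{cases}
\qquad\quad
\chi=\begin{cases}\pi/2,&n\mbox{ odd},\\ \arcsin(1-2/n),&n\mbox{ even}.\end{cases}\label{wave}
\end{equation}
The matrix $S$ has eigenvectors $v^{(k)}_j=i^j\sin(jk\pi/n)$ and simple eigenvalues $2i\cos(k\pi/n)$, for $k=1,\dots,m$. If $n$ is odd, $S$ is invertible. At $\epsilon=0$ the zeros of $G$ are then the $2^m$ points $\psi_j=\pm\pi/2$, and all are nondegenerate. Each continues to exactly one locked state, and there are no others on $\mathcal T$.

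If $n$ is even, the kernel of $S$ is spanned by $q=(1,0,1,\dots,0,1)$, and Eq.~(\ref{wave}) satisfies $S\cos\psi=0$ for any $\chi$. Since $T_mq=2(1,-1,\dots,1)$ and $RT_mq=0$,
\begin{equation}
\frac{q^TG}{\epsilon}=-2b\sum_j(-1)^{j+1}\sin\psi_j+O(\epsilon).\label{solv}
\end{equation}
We replace the first of the equations $G=0$ by $q^TG/\epsilon=0$. At $\epsilon=0$ the new equation reads $(n/2)\sin\chi=n/2-1$, which is the origin of the value in Eq.~(\ref{wave}). This solution is nondegenerate. Indeed, the Jacobian of $S\cos\psi$ has kernel $q$, and along $q$ the sum in Eq.~(\ref{solv}) has derivative $(n/2)\cos\chi\ne0$. For either parity, then, there is a locally unique locked state within $O(\epsilon)$ of Eq.~(\ref{wave}). The reflection (\ref{refl}) gives a second one, with all the shifts reversed.

To find their stability, let $\Sigma={\rm diag}(\sin\psi_j)$ at the first of these states. It is positive definite, and
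\[
G'=S\Sigma-\epsilon T_m\left[b\cos\chi\,{\rm diag}(q)+\kappa\sin\chi\,R^TR\right]+O(\epsilon^2).
\]
Conjugation by $\Sigma^{1/2}$ turns the first term into $\Sigma^{1/2}S\Sigma^{1/2}$, which is real, antisymmetric and equal to $\sqrt{\sin\chi}\,S+O(\epsilon)$. Its $O(\epsilon)$ part therefore changes only the imaginary parts of the eigenvalues. To first order, the real parts are the real parts of the expectation values of the conjugated second term in the vectors $v^{(k)}$.

These vectors are real at even $j$ and imaginary at odd $j$. Hence only the matrix elements between indices of equal parity contribute, and at this order the conjugation leaves them unchanged. For $T_m\,{\rm diag}(q)$ these elements form the matrix $2\,{\rm diag}(q)$. For even $n$ its expectation value is $1$, except that it is $2$ when $k=n/2$. For odd $n$ it is not needed, as $\cos\chi=0$. For $T_mR^TR$ they form the matrix with diagonal $(1,2,\dots,2,1)$ and entries $-1$ two places from the diagonal. This is $-S^2$, whose eigenvalues are $4\cos^2(k\pi/n)$. The eigenvalues of $G'$ thus satisfy
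\begin{align}
{\rm Im}\,\lambda_k&=2\sqrt{\sin\chi}\,\cos\frac{k\pi}n+O(\epsilon),\nonumber\\
{\rm Re}\,\lambda_k&=-\epsilon\left[b\,(1+\delta_{2k,n})\cos\chi+4\kappa\sin\chi\cos^2\frac{k\pi}n\right]+O(\epsilon^2).\label{floq}
\end{align}
The bracket is positive for every $k$ and both parities of $n$, so the two waves are stable. For odd $n$ the damping at this order comes entirely from the interaction of next-nearest rows.

It remains to examine the other locked states, for $n$ odd or a power of two. Take any sequence of locked states that are not unstable, with $\gamma\to\infty$. After passing to a subsequence their shifts converge. At the limit $S\cos\psi=0$, and $S\,{\rm diag}(\sin\psi_j)$ has no eigenvalue with positive real part. We may write
\[
\sin\psi_j=\sigma_j\ \ (j\mbox{ even}),\qquad \sin\psi_j=w\sigma_j\ \ (j\mbox{ odd}),
\]
with $\sigma_j=\pm1$ and $0\le w\le1$. For odd $n$ we have $w=1$. For $n$ a power of two, Eq.~(\ref{solv}) gives $w\sum_{\rm odd}\sigma_j=\sum_{\rm even}\sigma_j$. The right side has an odd number of terms, so $w>0$ and $\sum_{\rm odd}\sigma_j\ne0$. We shall show that all the $\sigma_j$ are equal.

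The eigenvalues in question are $i\sqrt w\,x$, where $x$ is a root of the polynomial $P=P_m$ defined by
\[
P_0=1,\qquad P_1=x,\qquad P_j=xP_{j-1}-\sigma_{j-1}\sigma_jP_{j-2}.
\]
Since $P$ is even or odd, the eigenvalues come in opposite pairs, and so all its roots must be real. They satisfy $|x|\le\|S\|<2$. At $x=2$ the recursion reads
\[
P_j-P_{j-1}=(P_{j-1}-P_{j-2})+(1-\sigma_{j-1}\sigma_j)P_{j-2}.
\]
By induction, $P(2)\ge n$, with equality only if all the signs are equal. It is therefore enough to prove that $P(2)\le n$.

Consider the monic integer polynomial
\[
\Pi(\zeta)=\zeta^{m/2}P(\zeta^{1/2}+\zeta^{-1/2}),\qquad \Pi(1)=P(2).
\]
Its roots lie on the unit circle and differ from $1$. By Kronecker's theorem \cite{kro}, a monic integer polynomial with all roots on the unit circle is a product of cyclotomic polynomials $\Phi_e$. Modulo 2 the signs $\sigma_j$ are immaterial, so that
\begin{equation}
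\Pi(\zeta)\equiv1+\zeta+\dots+\zeta^{n-1}\pmod2,\label{mod2}
\end{equation}
the right side being the value of $\Pi$ for equal signs. We need two elementary facts. For $e>1$, $\Phi_e(1)$ equals $p$ if $e$ is a power of the prime $p$, and equals $1$ otherwise. Also, the roots of $\Phi_e$ in characteristic 2 are the elements whose order is the odd part of $e$.

If $n$ is odd, the roots of Eq.~(\ref{mod2}) are simple, and are the $n$th roots of unity other than $1$. Hence no $\Phi_{2^i}$ divides $\Pi$. For an odd prime $p$, a factor $\Phi_{p^i}$ can occur only if $p^i$ divides $n$, and then only once. Consequently $P(2)=\Pi(1)\le n$.

If $n$ is a power of two, Eq.~(\ref{mod2}) has only the root $1$, so all factors are of the form $\Phi_{2^i}$. The coefficient of $x$ in $P$ is a sum over the ways of pairing adjacent indices with one odd index left out, which gives $|P'(0)|=|\sum_{\rm odd}\sigma_j|$. This is nonzero, so $\Phi_2=\zeta+1$ occurs exactly once. Each remaining factor equals $2$ at both $\zeta=1$ and $\zeta=-1$. Comparing $\Pi(\zeta)/(\zeta+1)$ at these two points, we find $P(2)=2|P'(0)|\le n$.

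The signs are therefore equal. Up to reflection, the limit is the pattern (\ref{wave}) or, for even $n$, the same pattern with $\pi-\chi$ in place of $\chi$. The derivation of Eq.~(\ref{floq}) applies to the latter too, and gives ${\rm Re}\,\lambda_{n/2}>0$, which excludes it. By local uniqueness, the states of our sequence eventually coincide with one of the two waves. We have thus proved the following, for $n\ge3$ and large bias:
\begin{itemize}
\item[1)] The rows cannot lock in phase. In every stable locked state, $\psi_j=\pm\pi/2+O(\gamma^{-1})$ for all even $j$.
\item[2)] There are two stable locked states, mirror images of each other, with shifts $\pm(\chi,\pi/2,\chi,\dots)+O(\gamma^{-1})$. Here $\chi=\pi/2$ for odd $n$ and $\chi=\arcsin(1-2/n)$ for even $n$. The limiting shifts do not depend on $N$, $\beta_l$ or $f$. The slow Floquet exponents are $\mu\lambda_k$, given by Eqs.~(\ref{mub}) and (\ref{floq}).
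\item[3)] If $n$ is odd or a power of two, every other locked state is unstable.
\end{itemize}
For example, four rows lock with shifts tending to $\pm(30^\circ,90^\circ,30^\circ)$.

\section{Effect of mutual inductance}

Now let $Y$ be the inverse of a full inductance matrix, symmetric under left-right reflection of the array. As in Eq.~(\ref{model}), we ignore the flux produced by the uniform bias current. The block $K_{VV}$ now connects different rows, so the first term of Eq.~(\ref{g}) survives. Since $Da$ has components $(e^{if}-1)e^{ilf}$, it gives
\begin{equation}
\dot\theta_j=\omega+\frac{s\epsilon^2}{2N}\sum_kW_{jk}\sin(\theta_k-\theta_j)+O(\epsilon^3),\label{mutual}
\end{equation}
\[
W_{jk}=\sum_{l,l'}Y_{lj,l'k}\cos\big((l-l')f\big).
\]
The corresponding sum of sines vanishes by the reflection symmetry.

To leading order this is a gradient flow, and the in-phase state is an equilibrium. Suppose that the form $\sum_{j<k}W_{jk}(v_j-v_k)^2$ is positive for all nonconstant $v$. The equilibrium of the phase differences is then hyperbolic and attracting, so there is a stable locked state with all $\psi_j=O(\gamma^{-1})$ and with locking rates of order $\gamma^{-2}$. If instead the form takes a negative value, any locked state near the in-phase configuration is unstable.

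For coplanar cells the mutual inductances are negative. A positive definite matrix with negative off-diagonal entries has an inverse with positive entries. Hence all $W_{jk}>0$ whenever $(N-2)|f|<\pi/2$. In this range of fields, and at large bias, there is a stable nearly in-phase state for any number of rows.

\section{Discussion and Conclusion}

In the self-inductance model a magnetic field does remove the neutral stability of the rows, as Ref.~\cite{fw} proposed, and for two rows it selects the zero shift seen in the simulations there. This does not carry over to larger arrays. Once the field has coupled three or more rows, the stable waves we have found break the reflection symmetry of the circuit and travel along the direction of the bias.

This matters for the use of arrays as oscillators. On $\mathcal T$ we have $\dot V_{l,j}=\omega-\sin(lf+\theta_j)+O(\epsilon)$, so the ac voltage across a column has amplitude $|\sum_je^{i\theta_j}|+O(\epsilon)$. For the waves (\ref{wave}) the sum has modulus $1$ when $n$ is odd. When $n$ is even it is a geometric series of pairs, with modulus at most $2/\sin(\chi/2+\pi/4)\le2\sqrt2$. In-phase rows would give $n$. Thus the array is locked, but adding rows does not increase its output. Mutual inductance, which Ref.~\cite{fw} expected to make no qualitative difference, couples the rows at a lower order in $1/\gamma$ and can restore the full amplitude. The self-inductance approximation should therefore be used with care in questions of locking between rows.

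Our results have several limitations. We have not estimated the threshold bias, and it need not be uniform in the size of the array, the inductance or the field. In particular, we have not treated the limit $\beta_l\to0$ at fixed bias, in which Ref.~\cite{bkp} found anti-phase locking of hybrid cells. For even $n$ other than a power of two, the two waves are stable but we do not claim that they are the only stable locked states. For $n\ge3$ we have not excluded attractors on $\mathcal T$ whose phase differences keep varying. Finally, we have neglected capacitance, disorder and any load. The stable states are hyperbolic, so they survive sufficiently small differences between the junctions. Their damping rates are only of order $\gamma^{-4}$ without mutual inductance, however, and a quantitative estimate of the tolerance would be a useful next step.

\end{document}
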